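# A Sum-of-Squares Next-to-Leading-Order Monte Carlo for Z Pair Hadroproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reformulate the POWHEG generation of the hardest emission in terms of amplitudes. The cross section becomes the squared modulus of an expression that is linear in the Born, one-loop and real amplitudes. It is non-negative for any value of $\alpha_s$, and it is also exactly quadratic in anomalous couplings and in the boson polarisation state. No next-to-leading-order (NLO) prescription built only from the Born, virtual and real cross sections can have both properties. We prove NLO accuracy with an error that is uniform in these parameters, including at zeros of the Born amplitude, and we retain the next-to-leading logarithmic form factor. One event sample can then be reweighted to every point of a $d$-dimensional parameter space, with weights between zero and $d$ times their mean. The construction is given explicitly for $Z$ pair production. All results are analytic.

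## 1. Introduction

Collider simulations are now routinely based upon NLO QCD calculations matched to a shower Monte Carlo (SMC), usually with the MC@NLO [1] or POWHEG [2,3] method. The first POWHEG implementation was that of Nason and Ridolfi [4], for $Z$ pair production. With $v$ and $r$ denoting the Born and radiation variables, they generate the hardest emission according to

$$
d\sigma=\bar B\,d\Phi_v\Big[\Delta(0)+\Delta(k_T)\frac{R}{B}\,d\Phi_r\Big],\qquad
\Delta(\tau)=\exp\Big[-\int d\Phi_r\,\frac RB\,\theta(k_T-\tau)\Big]. \tag{1.1}
$$

Here $B$ and $R$ are the Born and real cross sections, and $\bar B$ is the NLO cross section at fixed $v$. The formula is independent of the SMC, and its form factor has next-to-leading logarithmic (NLL) accuracy. Its positivity is only perturbative, since $\bar B$ or its Monte Carlo estimate can be negative. It is also singular where $B$ vanishes.

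Much has been done since. Zeros of $B$ are treated by moving part of $R$ into a separate remnant [5,6]. Polarised boson pairs are available at NLO [7], and $ZZ$ production has been matched at NNLO [8], with negative weights. KrkNLO [9], MAcNLOPS [10] and MC@NLO-$\rho$ [11] remove or reduce several sources of negative weights. Positive samples have been obtained by smearing [13], and by imposing a finite set of NNLO moments [14]. The closest result to ours is ESME [12], an NLO matching that is positive by construction and, like eq. (1.1), is built upon the ratio $R/B$.

These positivity results refer to one value of the parameters of the process at a time. Anomalous couplings and polarisation states, however, enter the amplitudes linearly, through a vector $c\in\mathbb C^d$. Examples are $c=(1,f_4^\gamma,f_5^\gamma,f_4^Z,f_5^Z)$ for the neutral triple gauge couplings, and the nine components of a $ZZ$ polarisation state. The true cross section is a non-negative Hermitian form in $c$. One relies on this structure when isolating interference terms, or when reweighting a sample [15]. MC@NLO keeps the quadratic dependence but not the sign, while ESME keeps the sign but not the quadratic dependence.

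In this work we replace eq. (1.1) with

$$
d\sigma=d\Phi_v\Big[\,|A(0)|^2+|\psi(v,r)|^2\,d\Phi_r\Big], \tag{1.2}
$$

where $A$ and $\psi$ are linear in the amplitudes. We establish the following properties.

1. Eq. (1.2) is a non-negative Hermitian form in $c$, at every phase space point and for every $\alpha_s$.
2. The distribution of $v$ is exactly $\bar B$ plus an explicit square of order $\alpha_s^2$.
3. Infrared-safe observables are NLO accurate, uniformly in $c$ and also where $B=0$.
4. The form factor is independent of $c$, and has the NLL accuracy of ref. [4].
5. A variant, which satisfies item 2 up to $O(\alpha_s^2)$, yields unweighted events without any integration of the $ZZ$ matrix elements over $r$.
6. One sample covers all $c$, with normalised weights in $[0,d]$.

To our knowledge, no earlier NLO matching has property 1. Section 6 shows that it is out of reach for any method that uses only squared matrix elements through NLO.

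Several ingredients are borrowed. The equation for $A$ has the form of the input-output relation of quantum optics [16]. Subtractions on amplitudes appear in work on infrared-finite scattering states [17]. Showers acting on amplitudes were developed in refs. [18], and matched additively in ref. [19]. The relation between real and Born Drell–Yan currents is due to Kleiss [20]. The variant in item 5 resembles KrkNLO, in that it reweights a universal first emission.

Section 2 defines the amplitudes. Section 3 constructs eq. (1.2) and proves its accuracy. Section 4 treats the form factor, Section 5 the event generation, and Section 6 the comparison with other methods. The main estimate on the $ZZ$ amplitudes is proved in Appendix A, and other processes are discussed in Appendix B.

## 2. Kinematics and amplitudes

### 2.1 Kinematics

The Born process is $q(\bar p_1)\bar q(\bar p_2)\to ZZ$. The real processes have incoming momenta $p_1,p_2$ in the $q\bar q$, $qg$ and $g\bar q$ channels, and an outgoing parton of momentum $k$. The variables $v$ are the flavour $q$, the mass $M$ and rapidity $Y$ of the pair, and its decay angles. The variables $r$ are the channel, $x=M^2/s$, and the cosine $y$ and azimuth $\phi$ of $k$ in the partonic frame. With $s=(p_1+p_2)^2$, $t_k=(p_1-k)^2$ and $u_k=(p_2-k)^2$,

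$$
k_T^2=\frac{t_ku_k}{s}=\frac{M^2}{4x}(1-x)^2(1-y^2). \tag{2.1}
$$

The Born and real momentum fractions $x_{bi}$ and $x_i\ge x_{bi}$ are those of ref. [4].

We work in the Collins–Soper rest frame of the pair [21], where the $Z$ momenta and polarisation vectors depend only upon $v$. In this frame $\bar p_1$ lies along the third axis. Both $\vec p_1$ and $-\vec p_2$ form an angle $\gamma$ with that axis, and

$$
\tan\gamma=\frac{k_T}{M},\quad E_1=\frac{M^2-u_k}{2M},\quad E_2=\frac{M^2-t_k}{2M},\quad E_k=\frac{s-M^2}{2M}. \tag{2.2}
$$

We set $d\Phi_v=dM^2\,dY\,d\Phi_{ZZ}$ and $d\Phi_r=dx\,dy\,d\phi$, with sums over flavours and channels understood.

The tree amplitudes $\mathcal M_B$ and $\mathcal M_R$ are vectors in helicity space. They are normalised so that their squared norms are the spin- and colour-averaged squared matrix elements. We define

$$
a=\sqrt{\Lambda_B}\,\mathcal M_B,\qquad m=\sqrt{\Lambda_R}\,\mathcal M_R,
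$$

$$
\Lambda_B=\frac{f_q(x_{b1})f_{\bar q}(x_{b2})}{2M^2S},\qquad
\frac{\Lambda_R}{\Lambda_B}=\frac{s(1-x)}{64\pi^3}\,\frac{f_i(x_1)f_j(x_2)}{f_q(x_{b1})f_{\bar q}(x_{b2})}, \tag{2.3}
$$

so that $B=|a|^2$ and $R=|m|^2$. Here $S\equiv Q^2$ is the squared hadronic energy. The densities and the coupling $\alpha\equiv\alpha_s=g^2/4\pi$ are taken at a hard scale $\mu_v$.

We assume that the densities are non-negative, and that the quark densities in $\Lambda_B$ are positive. For the error estimates we also assume that the density ratio in eq. (2.3) is bounded in the Born region considered. The veto algorithm of ref. [4] rests on an assumption of the same kind. The letter $C$ denotes constants that may depend upon this bound, $S$ and $m_Z$, but not upon $c$ or $\alpha\le1$.

### 2.2 The emission operator

Let $D_\lambda$ be the Born current for the Drell–Yan production of a vector of mass $M$, with quark chirality $\lambda$. Let $D_{\lambda\sigma}$ be the real-emission current, with gluon helicity $\sigma$. Both are conserved, so in our frame they are complex three-vectors.

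It is known [20,22] that, up to a phase, $D_{\lambda\sigma}$ equals a positive number $z_{\lambda\sigma}$ times the Born current for a quark moving along a direction $n$:

| channel | $z_{\lambda\sigma}^2$ | $(E,n)$ for the two gluon helicities |
|---|---|---|
| $q\bar q$ | $8g^2C_FE^2/(t_ku_k)$ | $(E_1,\hat p_1)$ and $(E_2,-\hat p_2)$ |
| $qg$ | $8g^2T_FE^2/(-su_k)$ | $(E_1,\hat p_1)$ and $(E_k,-\hat k)$ |
| $g\bar q$ | $8g^2T_FE^2/(-st_k)$ | $(E_k,\hat k)$ and $(E_2,-\hat p_2)$ |

The sum $z^2\equiv\sum_\sigma z^2_{\lambda\sigma}$ does not depend upon $\lambda$. In the $q\bar q$ channel, for instance, it gives the familiar ratio $2g^2C_F(t_k^2+u_k^2+2M^2s)/(M^2t_ku_k)$.

We define an operator $K$ from Born to real helicity space by

$$
\zeta_{\lambda\sigma}=z_{\lambda\sigma}\,\frac{D_\lambda^*\cdot D_{\lambda\sigma}}{|D_\lambda^*\cdot D_{\lambda\sigma}|},\qquad
(Ka)_{\lambda\sigma}=\sqrt{\frac{\Lambda_R}{\Lambda_B}}\;\zeta_{\lambda\sigma}\,a_\lambda . \tag{2.4}
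$$

It acts as the identity on the $Z$ helicities. Where the scalar product vanishes, any phase may be used. The operator $K$ is independent of $c$, and

$$
K^\dagger K=\frac{\Lambda_R}{\Lambda_B}\,z^2=\frac{R_{\rm DY}}{B_{\rm DY}} \tag{2.5}
$$

is a multiple of the identity. We call

$$
h=m-Ka \tag{2.6}
$$

the hard remainder. Appendix A proves that, in all channels and over the whole phase space,

$$
|\mathcal M_R-\zeta\mathcal M_B|\le C\,g\,|c| . \tag{2.7}
$$

Thus $K$ removes the soft and collinear singularities from the amplitude itself.

### 2.3 The NLO cross section

Let $\mathcal M_V$ be the one-loop amplitude [23] and $F^{(1)}$ the one-loop timelike quark form factor. The difference $\mathcal M_V-F^{(1)}\mathcal M_B$ is finite. Let $1+\kappa_q(M,Y)=\bar B_{\rm DY}/B_{\rm DY}$ be the known NLO Drell–Yan factor for flavour $q$ [5]. We define

$$
b=\sqrt{\Lambda_B}\,\hat b,\qquad \hat b=\mathcal M_V-F^{(1)}\mathcal M_B+\tfrac12\kappa_q\mathcal M_B . \tag{2.8}
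$$

In $\bar B$, the local counterterms, their integrals and the collinear remnants are all equal to $B$ times process-independent functions. They cancel in $\bar B-(1+\kappa_q)B$, which leaves only the differences of the one-loop and real terms. By eq. (2.5), this gives

$$
\bar B=|a|^2+2\,{\rm Re}\,a^\dagger b+\int d\Phi_r\big(|m|^2-|Ka|^2\big). \tag{2.9}
$$

The NLO prediction for an observable $O$ is

$$
\sigma_{\rm NLO}[O]=\int d\Phi_v\Big\{\bar B\,O(v)+\int d\Phi_r\,|m|^2\,[O(v,r)-O(v)]\Big\}. \tag{2.10}
$$

We now collect the bounds needed below. Set

$$
L=1+\log\frac{Q}{k_T},\qquad \omega=\Big(\frac{k_T}{Q}\Big)^\beta,\qquad \nu=\frac{C}{(1-x)(1-y^2)},
$$

with $\beta=1$ for $ZZ$ production. The table gives $z^2\le Cg^2/k_T^2$. Together with eqs. (2.1), (2.3) and (2.7), this implies

$$
\|K\|\le\sqrt{\alpha\nu},\qquad |h|\le\sqrt{\alpha\nu}\;\omega\,\mathcal A,\qquad |a|\le\mathcal A,\qquad |b|\le\alpha\mathcal A . \tag{2.11}
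$$

Here $\mathcal A=\mathcal A_0(v)|c|$. We may take $\mathcal A_0=C\sqrt{\Lambda_B}\,(1+\|\hat b\|/\alpha)$, where $\|\hat b\|$ is the norm of the linear map $c\mapsto\hat b$. Note that $\mathcal A$ is not required to be comparable to $|a|$.

The function $\nu$ is the overestimate used in ref. [4]. From Appendix D of that paper, its integral over $\tau<k_T<2\tau$ is at most $CL(\tau)$. Summing over such intervals,

$$
\int_{k_T>\tau}\!\! d\Phi_r\,\nu\le CL^2(\tau),\qquad
\int d\Phi_r\,\nu\,\omega L^2\le C,\qquad
\int_{k_T<\tau}\!\! d\Phi_r\,\nu\,\omega\le C\omega(\tau)L(\tau). \tag{2.12}
$$

## 3. Hardest event cross section

This section uses only eqs. (2.9)–(2.12) and the linearity of $a$, $b$ and $m$ in $c$. We do not assume that $K^\dagger K$ is a multiple of the identity.

We introduce an infrared cutoff $\tau_0$ and a factor $\rho(v,r)\ge0$, independent of $c$, that implements the choice of scales. We write $\tilde K=\rho K\,\theta(k_T-\tau_0)$.

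### 3.1 The unitary form

Define

$$
\Gamma(\tau)=\int d\Phi_r\,\delta(k_T-\tau)\,\tilde K^\dagger\tilde K,\quad
j(\tau)=\int d\Phi_r\,\delta(k_T-\tau)\,\tilde K^\dagger h,\quad
J=\int d\Phi_r\,K^\dagger h . \tag{3.1}
$$

The integral $J$ converges by eqs. (2.11) and (2.12). The no-emission amplitude $A(\tau)$ is obtained by solving

$$
\frac{dA}{d\tau}=\frac12\,\Gamma A+j,\qquad A(Q)=a+b+J \tag{3.2}
$$

downwards from $\tau=Q$. The emission amplitude is

$$
\psi=h+\tilde K\,A(k_T). \tag{3.3}
$$

These are the quantities in eq. (1.2). The operators $\tilde K$ and $\Gamma$ do not depend upon $c$, so $A$ and $\psi$ are linear in $c$. This proves property 1.

We now show that the cross section at fixed $v$ is

$$
N(v)\equiv|A(0)|^2+\int d\Phi_r\,|\psi|^2=\bar B+|b+J|^2 , \tag{3.4}
$$

for every $\alpha$, $\rho$ and $\tau_0$. Eqs. (3.2) and (3.3) give

$$
\frac{d|A|^2}{d\tau}=A^\dagger\Gamma A+2\,{\rm Re}\,A^\dagger j=\int d\Phi_r\,\delta(k_T-\tau)\big(|\psi|^2-|h|^2\big). \tag{3.5}
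$$

Integrating from $0$ to $Q$, we find

$$
N=|a+b+J|^2+\int d\Phi_r\,|h|^2 .
$$

On the other hand, $|m|^2-|Ka|^2=|h|^2+2\,{\rm Re}\,a^\dagger K^\dagger h$, so eq. (2.9) reads

$$
\bar B=|a|^2+2\,{\rm Re}\,a^\dagger(b+J)+\int d\Phi_r\,|h|^2 .
$$

The difference of the last two expressions is $|b+J|^2$, which proves eq. (3.4).

### 3.2 The direct form

The functions $j$ and $J$ contain integrals of the process amplitudes over $r$. They can be avoided if the normalisation is needed only up to $O(\alpha^2)$. We then use, in eq. (1.2),

$$
\frac{dA}{d\tau}=\frac12\,\Gamma A,\qquad A(Q)=a+b,\qquad \psi=\chi h+\tilde K A(k_T). \tag{3.6}
$$

The real factor $\chi$ is independent of $c$ and vanishes below $\tau_0$. Property 1 holds as before. The homogeneous version of eq. (3.5) gives

$$
N-\bar B=|b|^2+\int d\Phi_r\Big[(\chi^2-1)|h|^2+2\,{\rm Re}\,h^\dagger\big(\chi\tilde KA-Ka\big)\Big]. \tag{3.7}
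$$

### 3.3 Accuracy

Suppose that, for $k_T>\tau_0$,

$$
\rho,\,|\chi|\le C,\qquad |\rho-1|\le C\alpha L,\qquad |\chi-1|\le C\alpha L^2 . \tag{3.8}
$$

In the unitary form, $\chi=1$ everywhere. We claim that, in both forms and for any observable with $|O|\le1$,

$$
\big|\sigma[O]-\sigma_{\rm NLO}[O]\big|\le C|c|^2\int d\Phi_v\,\mathcal A_0^2\,\Big[\alpha^2(1+\epsilon_1)+\alpha\,\epsilon_0\Big], \tag{3.9}
$$

where

$$
\epsilon_1=\int d\Phi_r\,\nu L^2\,|O(v,r)-O(v)|,\qquad
\epsilon_0=\int_{k_T<\tau_0}\!\! d\Phi_r\,\nu\,\big(|O(v,r)-O(v)|+\omega\big).
$$

These integrals converge when $|O(v,r)-O(v)|$ is bounded by a power of $k_T$. This may hold pointwise or, as for histogram bins, after integration over $v$. The term $\epsilon_0$ is then the usual power correction in the cutoff. No inverse power of $B$ appears in eq. (3.9).

To prove it, we first bound $A$. Eqs. (2.11) and (2.12) give

$$
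|J|+\int d\tau\,|j|\le C\alpha\mathcal A,\qquad \int_\tau^Q d\tau'\,\|\Gamma\|\le C\alpha L^2(\tau).
$$

Since $\Gamma\ge0$, the homogeneous evolution towards smaller $\tau$ cannot increase the norm. Hence $|A(\tau)|\le|A(Q)|+\int|j|\le C\mathcal A$. Inserting this into the integrated evolution equation, we obtain

$$
|A(\tau)-a|\le C\alpha L^2(\tau)\,\mathcal A . \tag{3.10}
$$

Above the cutoff,

$$
\psi-m=(\chi-1)h+(\rho-1)KA+K(A-a),
$$

so that $|\psi-m|\le C\alpha L^2\sqrt{\alpha\nu}\,\mathcal A$. Both $|\psi|$ and $|m|$ are at most $C\sqrt{\alpha\nu}\,\mathcal A$ everywhere. Therefore

$$
\big||\psi|^2-|m|^2\big|\le C\nu\mathcal A^2\times
\begin{cases}\alpha^2L^2,&k_T>\tau_0,\\ \alpha,&k_T<\tau_0.\end{cases} \tag{3.11}
$$

Next we bound the normalisation. In the unitary form, $|N-\bar B|\le C\alpha^2\mathcal A^2$ by eq. (3.4). In the direct form, the integrand of eq. (3.7) is bounded by the right-hand side of eq. (3.11) times $\omega$, because each of its terms contains a factor $h$. Eq. (2.12) then gives $|N-\bar B|\le C(\alpha^2+\alpha\epsilon_0)\mathcal A^2$.

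Finally, eqs. (1.2) and (2.10) yield the identity

$$
\sigma[O]-\sigma_{\rm NLO}[O]=\int d\Phi_v\Big\{(N-\bar B)\,O(v)+\int d\Phi_r\big(|\psi|^2-|m|^2\big)[O(v,r)-O(v)]\Big\}.
$$

Inserting the two bounds proves eq. (3.9).

## 4. Scale choices and Sudakov form factor

In each channel we choose $\rho$ so that

$$
U\equiv\rho^2K^\dagger K=\frac{R_{\rm DY}}{B_{\rm DY}}\bigg|_{\mu=k_T},
$$

with $\alpha_s$ defined in the scheme of ref. [24]. The conditions on $\rho$ in eq. (3.8) are the usual statement that this change of scales is of higher order. They hold when $\alpha_s(\tau_0)/\alpha$ is bounded and the logarithmic scale derivatives of the densities are $O(\alpha_s)$.

By eq. (2.5), $\Gamma$ is a number, and

$$
\Delta(\tau)=\exp\Big[-\int d\Phi_r\,U\,\theta(k_T-\tau)\Big],\qquad\tau\ge\tau_0, \tag{4.1}
$$

is the POWHEG form factor for Drell–Yan production. It does not depend upon $c$. The derivation of NLL accuracy in Section 4 of ref. [4] uses only the singular part of $R/B$. This is the same for $U$, so that derivation applies to eq. (4.1) unchanged.

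It remains to show that $\Delta$ controls the cross section $\sigma_<(\tau)$ for $k_T<\tau$ at fixed $v$. In the direct form $A=\sqrt\Delta\,(a+b)$. We choose $\chi=\rho\sqrt{\Delta(k_T)}$, which satisfies eq. (3.8) because $1-\sqrt\Delta\le C\alpha L^2$. Above the cutoff this gives

$$
\psi=\rho\sqrt{\Delta(k_T)}\;(m+Kb). \tag{4.2}
$$

We write $m+Kb=h+K(a+b)$ and expand the square. The term without $h$ is an exact differential, and with the no-emission term it integrates to $\Delta(\tau)|a+b|^2$. In the other terms we use $\Delta(k_T)\le\Delta(\tau)$ and eq. (2.12). The result is

$$
\sigma_<(\tau)=\Delta(\tau)\Big[\,|a+b|^2+O\Big(\alpha\mathcal A^2\,\frac{\tau}{Q}\,L(\tau)\Big)\Big]. \tag{4.3}
$$

The form factor thus multiplies the square of the corrected Born amplitude, up to a power correction.

In the unitary form, eq. (3.5) gives $\sigma_<=|A(\tau)|^2+\int_{k_T<\tau}d\Phi_r|h|^2$, where the second term is power suppressed, and

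$$
A(\tau)=\sqrt{\Delta(\tau)}\,\Big[a+b+J-\int_\tau^Q d\tau'\,\frac{j(\tau')}{\sqrt{\Delta(\tau')}}\Big].
$$

If $\Delta(\tau')\ge\tau'/Q$ for all $\tau'\geq\tau$, the last integral is bounded by $C\alpha\mathcal A\int d\Phi_r\,\nu\sqrt\omega\le C\alpha\mathcal A$. The same form factor therefore applies, until it becomes as small as the power corrections.

## 5. Hardest event generation

### 5.1 Generation of the Born and radiation variables

With eq. (4.2), the cross section takes the form

$$
d\sigma=\Lambda_B\,d\Phi_v\Big[\Delta(\tau_0)\,w_0+\Delta(k_T)\,U\,w\;\theta(k_T-\tau_0)\,d\Phi_r\Big], \tag{5.1}
$$

where

$$
w_0=|\mathcal M_B+\hat b|^2,\qquad w=\frac{|\mathcal M_R+\zeta\,\hat b|^2}{z^2}. \tag{5.2}
$$

The table of Section 2.2 and $E_{1,2}\ge M/2$ give $z^2\ge g^2/C$. Eq. (2.7) and the triangle inequality then yield

$$
\sqrt w\le\sqrt{w_0}+C|c|.
$$

A finite upper bound $w_{\max}(v)$ for $w_0$ and $w$ therefore exists, whether or not $B$ vanishes. Events are generated as follows.

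1. Choose $v$ with density proportional to $\Lambda_B\,w_{\max}(v)$.
2. Generate $r$, or no emission, from the kernel $U$, using the veto algorithm.
3. Accept the event with probability $w/w_{\max}$, or $w_0/w_{\max}$ if there is no emission. On rejection, return to step 1.

Step 2 is normalised to one, so the accepted events follow eq. (5.1) exactly, and all have the same positive weight. The $ZZ$ amplitudes are evaluated once per trial, and never inside the veto loop. The function $\bar B$ is not needed. The only integral is $\kappa_q(M,Y)$, which is process independent and can be tabulated.

### 5.2 One sample for all couplings

Let $X$ denote an event. Property 1 says that $d\sigma=c^\dagger W(X)\,c\;dX$, with a positive semidefinite matrix $W$. When $c$ labels polarisations, $W$ is an event-by-event spin density matrix that includes the virtual corrections.

Set $\Sigma=\int W\,dX$. We take it to be invertible, discarding any direction in $c$ that has no cross section. The normalised event densities are $P_c=c^\dagger Wc/c^\dagger\Sigma c$, and

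$$
\sup_cP_c(X)=\lambda_{\max}(X),
$$

the largest eigenvalue of $\Sigma^{-1}W(X)$. All the eigenvalues are non-negative, so

$$
d_*\equiv\int\lambda_{\max}\,dX\le\int{\rm tr}\big(\Sigma^{-1}W\big)\,dX=d . \tag{5.3}
$$

We generate events with density $\lambda_{\max}/d_*$. This only requires replacing the weights in step 3 with the corresponding largest eigenvalue, and adjusting $w_{\max}$. For any $c$, the event weight $d_*P_c/\lambda_{\max}$ has mean one and lies in $[0,d_*]$.

The mean square of this weight is at most $d_*$. The effective sample size is therefore at least $1/d$ of the actual one, for all $c$ at once. Unweighting to any chosen $c$ keeps a fraction $1/d_*\ge1/d$ of the events. For the four neutral triple gauge couplings, this is at least one event in five, however large the couplings are.

No other sampling density does better. If a density $P$ satisfies $P_c\le d'P$ for all $c$, then $\lambda_{\max}\le d'P$, and integration gives $d'\ge d_*$. The bound $d$ is attained when $W$ has rank one. This sampling argument is known in other fields [25]. It is the positivity of $W$ that makes it available at NLO.

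In practice $\Sigma$ is estimated in a preliminary run. An estimate lying between $(1-\varepsilon)\Sigma$ and $(1+\varepsilon)\Sigma$ introduces no bias. It raises the bound on the weights by at most a factor $(1+\varepsilon)/(1-\varepsilon)$.

### 5.3 Colour assignment and showering

Each $ZZ$ channel has a single large-$N_c$ colour flow. The event is passed to the SMC with a veto on emissions harder than $k_T$, which preserves NLO accuracy by the standard argument [2,3]. The shower does not depend upon $c$. Showered and hadronised events thus carry the same matrix $W$, and the bound on the weights is unchanged.

## 6. Results and comparisons

We first show that property 1 requires information that existing NLO matching methods do not use. Consider any prescription whose result at a given $c$ depends upon the process only through the Born, virtual and real cross sections at that $c$. Colour- and spin-correlated Born terms may be included. MC@NLO, POWHEG, KrkNLO, MAcNLOPS and ESME are all of this type.

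*If the total cross section of such a prescription is a non-negative Hermitian form in $c$ for every linear family of amplitudes, then the prescription is not NLO accurate.*

To see this, take fixed amplitudes $a_*,m_*,b_*$ and the family

$$
a=c_1a_*,\qquad m=c_1m_*,\qquad b=c_1b_*+\alpha\,c_2\,a_* ,
$$

in which the coupling $c_2$ first appears at one loop. At $c=(0,1)$ all the inputs vanish, exactly as they do at $c=0$. The form must therefore vanish at $(0,1)$. A non-negative form with a zero diagonal entry has zero entries in the corresponding row and column, so the result is independent of $c_2$. The NLO cross section, however, contains the term $2\alpha\,{\rm Re}(c_1^*c_2)\int d\Phi_v|a_*|^2$, and this term is missed.

To reproduce that term, the Cauchy–Schwarz inequality demands a diagonal entry of at least $\alpha^2\int d\Phi_v|a_*|^2$, at leading order in $\alpha$. This is precisely the coefficient of $|c_2|^2$ in eq. (3.4).

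We turn to Born zeros. These are unavoidable when $d$ is large enough. For $ZZ$ polarisations, for example, $a$ has only two components at each $v$, one for each quark chirality, while $d=9$.

Suppose that $a(c_0)=0$ at some $v$, while $m(c_0)\neq0$ for almost all $r$, and let $c\to c_0$ through values with $B>0$. In eq. (1.1), the cross section for $k_T<\tau$ is

$$
\bar B\,\exp\Big[-\frac1B\int d\Phi_r\,R\,\theta(k_T-\tau)\Big].
$$

It tends to zero for every $\tau$ below the kinematic limit, while $\bar B\to\int d\Phi_rR(c_0)>0$. The whole cross section accumulates at the boundary of phase space, although the NLO spectrum is $R(c_0)$. No integrable function of $r$ dominates such a family. If this happens on a set of $v$ of positive measure, no sample can be reweighted to all the predictions of eq. (1.1) with bounded weights.

The damping procedure of refs. [5,6] cures the accumulation, but its dependence upon $c$ is still not quadratic. In eq. (1.2) no special treatment is needed, and eqs. (3.9) and (5.3) hold at $c_0$ as they do elsewhere.

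Finally, the unitary form can reproduce the fixed-order tail exactly. Choose a hard scale $\mu_Q$ and replace

$$
K\to K\,\theta(\mu_Q-k_T),\qquad b\to b-\frac12\int_{k_T>\mu_Q}\!\! d\Phi_r\,K^\dagger K\,a .
$$

Eq. (2.9) is unchanged, and eq. (2.11) holds with new constants. For $k_T>\mu_Q$ we now have $\psi=h=m$. The hardest-event spectrum equals $R$ there, and properties 1–3 are maintained.

## 7. Conclusions

We have written the hardest event cross section for $Z$ pair production as a sum of squares of linear combinations of amplitudes. The result has the NLO accuracy, the NLL form factor and the shower independence of ref. [4], and its positivity is guaranteed, as in ref. [12]. Beyond these, it is exactly quadratic in couplings and polarisations, it is uniformly accurate at Born zeros, and one sample serves for all parameter values with bounded weights.

The construction is limited to NLO, and does not replace NNLO matching for a single Standard Model prediction. It assumes non-negative parton densities, and leaves the question of truncated showers [2] as it stands. We have not carried out a numerical implementation, so the size of the $O(\alpha_s^2)$ terms and the efficiency of the algorithm remain to be measured.

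## Appendix A. Bound on the hard remainder

We prove eq. (2.7). Since $2m_Z\le M\le\sqrt s\le Q$, all momenta are bounded, and so is the boost between the pair and partonic frames.

**The hard vertex.** Let $\gamma_\mu G^\mu(p)$ be the sum of the tree diagrams for a quark of momentum $p$, possibly off shell, to annihilate into the pair. This form is general for a given chirality, because an odd product of Dirac matrices then reduces to a single one. The vector $G$ is linear in $c$, and anomalous $s$-channel diagrams add a term independent of $p$. With $G_0=G(\bar p_1)$, we have $\mathcal M_B=D_\lambda\cdot G_0$.

Let $k_1$ and $k_2$ be the $Z$ momenta. Every quark propagator between the two $Z$ vertices has a denominator $(k+k_i)^2$, $(p_a-k_i)^2$ or $(\bar p_a-k_i)^2$. The first is at least $m_Z^2$.

For the second, let $m_X\ge m_Z$ be the mass of the system recoiling against $k_i$. The two invariants $(p_a-k_i)^2$ have sum $m_Z^2+m_X^2-s<0$ and product $m_Z^2m_X^2+s\,k_{iT}^2$. Both are therefore negative, with modulus at least $m_Z^4/S$. The same holds for the Born invariants.

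It follows that, at all the momenta $p$ that occur,

$$
|G(p)|\le C|c|,\qquad |G(p)-G_0|\le C|c|\,|p-\bar p_1| . \tag{A.1}
$$

We write

$$
\mathcal M_R-\zeta\mathcal M_B=(D_{\lambda\sigma}-\zeta_{\lambda\sigma}D_\lambda)\cdot G_0+\big(\mathcal M_R-D_{\lambda\sigma}\cdot G_0\big). \tag{A.2}
$$

Each of the two terms is gauge invariant, and we bound them separately.

**First term.** Let $\vartheta$ be the angle between the direction $n$ of Section 2.2 and the third axis. Unit polarisation vectors of equal helicity along these two directions have an overlap of modulus $\cos^2(\vartheta/2)$. With the phase chosen in eq. (2.4),

$$
|D_{\lambda\sigma}-\zeta_{\lambda\sigma}D_\lambda|=\sqrt2\,|D_\lambda|\,z_{\lambda\sigma}\sin(\vartheta/2).
$$

In the $q\bar q$ channel, $\vartheta=\gamma\le k_T/M$ and $z_{\lambda\sigma}\le Cg/k_T$, so the product is at most $Cg$.

In the $qg$ channel, $z_{\lambda\sigma}\le CgE/\sqrt{|u_k|}$, and $\gamma\le k_T/M\le\sqrt{|u_k|}/M$. This settles the case $n=\hat p_1$. For $n=-\hat k$ we have $\vartheta\le\gamma+\vartheta'$, where $\vartheta'$ is the angle between $\vec k$ and $\vec p_2$. The relation $|u_k|=4E_kE_2\sin^2(\vartheta'/2)$ gives $E_k\sin(\vartheta'/2)\le C\sqrt{|u_k|}$, and the product is again at most $Cg$. The $g\bar q$ channel is the mirror image.

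**Second term.** It consists of the diagram with the gluon attached between the $Z$ vertices, and of the two external-leg diagrams with $G$ replaced by $G-G_0$. The internal diagram is at most $Cg|c|$ whenever the gluon polarisation vector $\varepsilon$ is bounded. For the others we use the fact that a massless spinor $u(p)$ obeys $|\not k\,u(p)|\le C\sqrt{E_k\,|p\cdot k|}$.

In the $q\bar q$ channel we may assume by symmetry that $|t_k|\le|u_k|$. We take $p_2$ as the gauge reference vector. Then $\varepsilon$ is bounded, $\varepsilon\cdot p_2=0$, and $|\varepsilon\cdot p_1|=|t_k|/(\sqrt2\,k_T)$.

Emission from the quark gives the factor

$$
\frac{(2\,\varepsilon\cdot p_1+\not\varepsilon\not k)\,u(p_1)}{t_k}.
$$

Its norm is at most $C/k_T+C/\sqrt{|t_k|}\le C/k_T$. It multiplies $G(p_1-k)-G_0$, and $p_1-k-\bar p_1=\bar p_2-p_2$. By eq. (2.2) and $|t_k|\le\sqrt s\,k_T$, this difference of momenta is $O(k_T)$. By eq. (A.1), the diagram is at most $Cg|c|$.

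Emission from the antiquark gives $\bar v(p_2)\not k\not\varepsilon/u_k$, of norm at most $C\sqrt{E_k/|u_k|}$. This is bounded, since $E_k=(|t_k|+|u_k|)/2M\le|u_k|/M$.

In the $qg$ channel we take $p_1$ as the reference vector. Then $\varepsilon$ is bounded, and $|\varepsilon\cdot k|=k_T/\sqrt2\le\sqrt{|u_k|}$. The diagram with propagator $1/s$ is bounded. The other contains

$$
\frac{\bar u(k)\,(2\,\varepsilon\cdot k+\not p_2\not\varepsilon)}{u_k},
$$

of norm at most $C/\sqrt{|u_k|}$. It multiplies $G(p_1)-G_0$, and eq. (2.2) gives $|p_1-\bar p_1|\le C\sqrt{|u_k|}$. This diagram is also at most $Cg|c|$. The $g\bar q$ channel follows by symmetry, which completes the proof.

Leptonic decays are included by replacing the $Z$ polarisation vectors with lepton currents, provided the lepton pair masses are bounded from below. Singly resonant diagrams only add a constant to $G$.

## Appendix B. Other processes

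Section 3 applies to any process for which eqs. (2.9)–(2.12) hold. We derive them here from an assumption on the singular limits, which we do not prove for general processes.

We treat the amplitudes as vectors in colour and helicity space, and restrict $v$ by cuts to a region where $a$ is regular. The real cross section is split into FKS sectors [26]. In each sector we rescale the energy and angle of the emission to $\xi,\theta\in(0,1]$. We take $d\Phi_r=(d\xi/\xi)(d\theta/\theta)\,d\phi$, with $k_T$ comparable to $Q\xi\theta$. The square roots of the sector function, the Jacobian and the densities are absorbed into $m$.

In a helicity basis that is continuous in the limits, soft and collinear factorisation give

$$
m(0,\theta)=K_sa,\qquad m(\xi,0)=K_ca,\qquad m(0,0)=K_{sc}a,
$$

with operators of order $\sqrt\alpha$ that are independent of $c$. We assume that the limits are approached as $\xi^{2\beta}$ and $\theta^{2\beta}$ for some $\beta>0$, uniformly in the other variable, both for $m$ and for these operators. This is the amplitude version of the regularity on which FKS subtraction relies.

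Set $K=K_s+K_c-K_{sc}$. Then $h$ is a double difference of $m$, so

$$
|h|\le C\sqrt\alpha\,\mathcal A\,\min(\xi,\theta)^{2\beta}\le C\sqrt\alpha\,\mathcal A\,(\xi\theta)^\beta .
$$

Eqs. (2.11) and (2.12) follow, with $\nu$ a constant.

The FKS result has the form

$$
\bar B=|a|^2+2\,{\rm Re}\,a^\dagger a_1+a^\dagger Ha+\int d\Phi_r\big(|m|^2-a^\dagger\mathcal Ca\big).
$$

Here $a_1$ is the finite one-loop amplitude, $H$ is Hermitian and independent of $c$, and $\mathcal C=K_s^\dagger K_s+K_c^\dagger K_c-K_{sc}^\dagger K_{sc}$. The difference

$$
K^\dagger K-\mathcal C=(K_s-K_{sc})^\dagger(K_c-K_{sc})+{\rm h.c.}
$$

is $O\big(\alpha(\xi\theta)^{2\beta}\big)$, and hence integrable. Eq. (2.9) therefore holds with

$$
b=a_1+\frac12\Big[H+\int d\Phi_r\,\big(K^\dagger K-\mathcal C\big)\Big]a .
$$

Properties 1–3 and 6 then hold with exact colour dependence. The operator $\Gamma$ is now a colour matrix, and eq. (3.2) produces its path-ordered exponential, whereas eq. (1.1) exponentiates only its Born expectation value. We make no claim about the logarithmic accuracy of particular observables in this general case.
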